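\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\vb}[1]{\boldsymbol{#1}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{QUANTUM PHASE SHIFT IN CHERN-SIMONS MODIFIED GRAVITY\\ TO ALL ORDERS IN THE COUPLING}

\bigskip
\textbf{Abstract}
\end{center}

We obtain the phase shift of de Broglie waves in linearized Chern-Simons gravity for any stationary source and any constant embedding vector, whether timelike, null or spacelike. The formula is exact in the coupling and in the velocity of the source relative to the preferred frame. It shows that the corrections to the gravitational and rotational phases are tied by an exact relation. For the moving Earth, the known first order phase is accompanied by an oscillating term of the same size. Their sum is bounded uniformly in the coupling, so that a published limit from neutron interferometry does not follow. A purely spatial embedding vector suppresses Newtonian gravity itself at short distances. We also show that the Konno-Matsuyama-Tanda metric shifts the phase at first order in its rotation parameter, not at second order. The limitations of the linear, non-dynamical treatment are stated.

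\bigskip
PACS numbers: 04.50.Kd, 03.75.Dg, 04.80.Cc

\begin{center}
\textbf{I. Introduction}
\end{center}

A matter-wave interferometer responds to a stationary gravitational field in two ways. Colella, Overhauser and Werner (COW) [1] observed the phase due to the Newtonian potential. Werner, Staudenmann and Colella (WSC) [2] observed the phase due to the Earth's rotation, which Page [3] had predicted. Anandan [4] gave the relativistic form of both. The rotational phase measures the flux of the gravitomagnetic field, and is therefore a natural probe of theories that modify frame dragging.

Chern-Simons (CS) gravity, formulated by Jackiw and Pi [5] and reviewed in [6], is such a theory. It depends on an embedding vector $v_\mu$, and its weak fields have been studied case by case. For timelike $v_\mu$, Alexander and Yunes [7] worked to first order in the coupling and found that a moving mass acquires an induced spin. Smith, Erickcek, Caldwell and Kamionkowski [8] kept all orders for a homogeneous spinning sphere at rest in the preferred frame, and found a field that oscillates with distance. Ali-Ha\"{\i}moud [9] extended this to other density profiles and bounded the CS length by about $0.4$ km with the double pulsar. For spacelike $v_\mu$, Konno, Matsuyama and Tanda (KMT) [10] found a slowly rotating solution which is singular on the axis.

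Three calculations of the phase shift rest on these solutions. Nandi \textit{et al.} [11] used the KMT metric and concluded that the CS effect is of second order in the rotation parameter. Okawara, Yamada and Asada (OYA) [12] used the metric of [7] and predicted daily and seasonal variations, to first order in both the coupling and the Earth's velocity. Kikuchi \textit{et al.} [13] used the metric of [8], which is exact in the coupling but neglects the Earth's velocity.

In related work, the graviton propagator for general $v_\mu$ was obtained in momentum space [14,15] and used to study the spectrum. The two denominators that appear below are those of [15]. Velocity dependent forces from more general operators of this dimension are known to first order [16]. Oscillating potentials exact in the coefficients are known for other Lorentz violating operators [17] and in CS electrodynamics [18].

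In this paper we solve the stationary problem in position space for every constant $v_\mu$ and every localized source. We settle uniqueness in the purely spatial case and the choice of boundary condition in the timelike case. The resulting phase, Eq.(23), contains those of [12] and [13] as limits, and shows that each omits a term at least as large as the one it keeps. To our knowledge the solution, the exact relation (22), the series (27) and the uniform bound (34) are new.

Sec.II sets up the field equation. Sec.III recalls the phase in a stationary spacetime and applies it to the KMT metric. Sec.IV solves the field equation, and Sec.V gives the phase shift. Sec.VI extracts the terms of lowest order in the velocity, and Sec.VII summarizes the results and their limitations. We use the signature $(-+++)$, $\varepsilon^{0123}=1$ and $G=c_0=1$, except in numerical estimates.

\begin{center}
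\textbf{II. The CS action and the linearized field equation}
\end{center}

(a) The gravitational action is [5]
\begin{equation}
I=\frac{1}{16\pi}\int d^4x\left(\sqrt{-g}\,R-\tfrac12 v_\mu K^\mu\right),\qquad v_\mu=\partial_\mu\vartheta, \tag{1}
\end{equation}
where $K^\mu$ is the CS current. It gives $G^{\mu\nu}+C^{\mu\nu}=8\pi T^{\mu\nu}$, where $C^{\mu\nu}$ is the Cotton tensor. Take $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ with constant $v_\mu$. The part of $C^{\mu\nu}$ containing $\nabla_\sigma v_\tau$ is then quadratic in $h_{\mu\nu}$, and the linear part is
\[
C^{\mu\nu}=\tfrac12 v_\sigma\left(\varepsilon^{\mu\sigma\alpha\beta}\partial_\alpha R^\nu{}_\beta+\varepsilon^{\nu\sigma\alpha\beta}\partial_\alpha R^\mu{}_\beta\right).
\]
Other sign conventions only reverse $v_\mu$. A pure trace drops out of this expression, so we may replace $R^\nu{}_\beta$ by $G^\nu{}_\beta$. Put $b_\mu=v_\mu/2$ and define on vectors
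\begin{equation}
(LX)^\mu=\varepsilon^{\mu\sigma\alpha\beta}b_\sigma\partial_\alpha X_\beta . \tag{2}
\end{equation}
Let $L_1$ and $L_2$ denote $L$ acting on the first and second index of a tensor. They commute. With $\Theta^{\mu\nu}=G^{\mu\nu}/8\pi$, the field equation is
\begin{equation}
(1+D)\Theta=T,\qquad D=L_1+L_2 . \tag{3}
\end{equation}

(b) We work in a frame where the source is stationary. We assume $T^{\mu\nu}$ to be conserved, smooth and of compact spatial support. Sharp surfaces are allowed in Sec.VI, where the kernel is an explicit continuous function. Write $b^\mu=(b^0,\vb b)$, $b=|\vb b|$ and $\sigma=(b^0)^2-b^2$, and take the $z$ axis along $\vb b$. On stationary vectors,
\begin{equation}
LX=\left(\vb b\cdot\nabla\times\vb X,\;\; b^0\,\nabla\times\vb X+\vb b\times\nabla X^0\right). \tag{4}
\end{equation}

Two consequences of Eq.(2) will be used. First, $LX$ is divergence free. Second, in Fourier space $L$ is $i$ times the dual of the simple bivector $b\wedge k$. Such a matrix obeys $L^3=\frac12(\mathrm{tr}L^2)L$, so
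\begin{equation}
L^3=\Lambda L,\qquad \Lambda=-\sigma\nabla^2-(\vb b\cdot\nabla)^2 . \tag{5}
\end{equation}
The symbol of $\Lambda$ is $\sigma k^2+b^2k_z^2=\sigma k_\perp^2+(b^0)^2k_z^2$.

For a timelike vector,
\begin{equation}
b^\mu=\ell\gamma\,(1,-\vb V),\qquad \gamma=(1-V^2)^{-1/2},\qquad \sigma=\ell^2, \tag{6}
\end{equation}
where $\vb V$ is the velocity of the source relative to the preferred frame. The CS length $\ell$ is $1/m_{\rm cs}$ in [8] and $\dot f/2$ in [12]. We take $\ell>0$, the other sign being the mirror image. The KMT choice $\vartheta\propto r\cos\theta$ corresponds to $b^0=0$.

(c) We write
\begin{equation}
h_{00}=2U,\qquad h_{0i}=-4A^i,\qquad \vb B=2\nabla\times\vb A . \tag{7}
\end{equation}
In any stationary gauge, with $\vb\Theta=(\Theta^{0i})$,
\begin{equation}
\nabla^2U=-4\pi(\Theta^{00}+\Theta^{kk}),\qquad \nabla\times\vb B=8\pi\vb\Theta,\qquad \nabla\cdot\vb B=0 . \tag{8}
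\end{equation}
In harmonic gauge,
\begin{equation}
h_{\mu\nu}=4H_{\mu\nu}-2\eta_{\mu\nu}H^\alpha{}_\alpha,\qquad \partial_\mu H^{\mu\nu}=0,\qquad \nabla^2H=-4\pi\Theta, \tag{9}
\end{equation}
so that $U=H^{00}+H^{kk}=2H^{00}+H^\alpha{}_\alpha$ and $A^i=H^{0i}$. General relativity gives $H_{GR}=r^{-1}*T$, where the star denotes convolution.

\begin{center}
\textbf{III. Phase shift in a stationary spacetime}
\end{center}

(a) Any stationary metric can be written as $ds^2=-f(dt-g_idx^i)^2+dl^2$ [19]. For a particle of mass $m$ and conserved energy $E$, the mass shell condition says that the covector $p_i-Eg_i$ has length $(E^2/f-m^2)^{1/2}$ in the metric $dl^2$. The semiclassical phase difference between two paths I and II, fixed by the apparatus, is therefore
\begin{equation}
\Delta\phi=\frac1\hbar\left(\int_{\rm I}-\int_{\rm II}\right)\sqrt{\frac{E^2}{f}-m^2}\;dl+\frac E\hbar\oint g_i\,dx^i . \tag{10}
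\end{equation}
Let the arms have equal proper length and put $p^2=E^2-m^2$. To first order in the field,
\begin{equation}
\Delta\phi=\frac{E^2}{\hbar p}\left(\int_{\rm I}-\int_{\rm II}\right)U\,dl-\frac{2E}{\hbar}\int\vb B\cdot d\vb\Sigma . \tag{11}
\end{equation}
The first term is the COW phase, including Anandan's relativistic correction [4]. Rotation of the laboratory adds Page's term $2E\,\vb\Omega\cdot\vb\Sigma/\hbar$, where $\vb\Sigma$ is the vector area. We omit products of the laboratory's rotational velocity with $h_{\mu\nu}$. They follow from the metric of Sec.IV by a change of coordinates.

(b) The KMT metric [10], in the form used in [11], is the Schwarzschild metric plus $-2r^2\omega\,dt\,d\varphi$. Here $f=1-2M/r$ and
\[
\omega=\frac{C_1f}{r^2}+\frac{C_2}{r^3}\left[r^2-2Mr-4M^2+4M(r-2M)\ln(r-2M)\right].
\]
Thus $g_idx^i=-w\,d\varphi$, with
\begin{equation}
w=\frac{r^2\omega}{f}=C_1+C_2\left[r-\frac{4M^2}{r-2M}+4M\ln(r-2M)\right],\qquad \frac{dw}{dr}=\frac{C_2}{f^2}. \tag{12}
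\end{equation}
The constant $C_1$ contributes $-2\pi EC_1/\hbar$ for each turn of the loop around the axis, and nothing otherwise. For a loop spanned by a surface that avoids the axis, Eq.(10) gives the rotational phase
\begin{equation}
\Delta\phi_{KMT}=-\frac{EC_2}{\hbar}\int\frac{dr\wedge d\varphi}{f^2}\simeq\frac{EC_2}{\hbar}\,\frac{\hat{\vb\theta}\cdot\vb\Sigma}{r\sin\theta}. \tag{13}
\end{equation}
The first form is exact in $M/r$, and the second holds for a small loop in a weak field.

This phase is of first order in $C_2$. It is absent from [11] because the rotation rate is defined there as $\frac12\nabla\times\vb g$ but is afterwards treated as independent of $C_2$.

For a vertical loop, as in the WSC experiment, the ratio of (13) to Page's term is $-C_2/(2\Omega r\sin^2\theta)$. On the Earth $\Omega r=1.55\times10^{-6}$. The galactic value $C_2=7\times10^{-4}$, applied to the Earth in [11], would thus give more than 200 times the observed effect. Agreement with Page's term to ten percent already requires $|C_2|\lesssim3\times10^{-7}$.

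\begin{center}
\textbf{IV. Solution of the field equation}
\end{center}

(a) For $n=1,2$, let $N_n$ be the kernel with Fourier transform
\begin{equation}
\widehat N_n=\frac{4\pi}{k^2}\,\mathrm{Re}\,\frac{1}{1-n^2\Lambda(k)+i0}. \tag{14}
\end{equation}
Then
\begin{equation}
(1-n^2\Lambda)N_n=\frac1r,\qquad N_2(\vb x)=\tfrac12N_1(\vb x/2). \tag{15}
\end{equation}
To compute $N_1$, put $q=k_\perp$ and use
\[
\frac{1}{k^2(1-\Lambda)}=\frac{1}{1+b^2q^2}\left[\frac{1}{k_z^2+q^2}+\frac{1}{\lambda^2-k_z^2}\right],\qquad \lambda^2=\frac{1-\sigma q^2}{(b^0)^2}.
\]
The $k_z$ integral is done by residues. With $s=|\vb x_\perp|$,
\begin{equation}
N_1=\int_0^\infty\frac{J_0(qs)\,dq}{1+b^2q^2}\left[e^{-q|z|}+q\,\frac{\sin\lambda|z|}{\lambda}\right]. \tag{16}
\end{equation}
Where $\lambda^2<0$, the factor $\sin(\lambda|z|)/\lambda$ is replaced by $-e^{-|\lambda||z|}/|\lambda|$. If $b^0=0$, the second term is absent. Eq.(16) is a two-dimensional Fourier transform of a locally integrable function of at most polynomial growth, so it defines a tempered distribution for every $b^\mu$.

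The timelike case has a simpler form. At fixed $b$,
\[
\partial_\sigma\widehat N_1=4\pi\,\mathrm{Re}\,(1-\Lambda+i0)^{-2}.
\]
In the coordinates $\vb\xi=(\vb x_\perp/\sqrt\sigma,\;z/|b^0|)$ we have $\Lambda=-\nabla_\xi^2$. Hence $\mathrm{Re}\,(\mu^2-\Lambda+i0)^{-1}$ has the kernel $-\cos(\mu\xi)/(4\pi\sigma|b^0|\xi)$. Differentiating with respect to $\mu^2$ at $\mu=1$ gives
\[
\partial_\sigma N_1=-\frac{\sin\xi}{2\sigma\sqrt{\sigma+b^2}}.
\]
The rescaling $k\to k/\sqrt\sigma$ shows that $N_1=O(\sigma^{-1/2})$ as a distribution when $\sigma\to\infty$. Integrating from $\ell^2$ to infinity, and setting $\sigma=\mu^{-2}$, we obtain
\begin{equation}
N_1=\int_0^{1/\ell}\frac{d\mu}{\sqrt{1+b^2\mu^2}}\,\sin\left(\mu\sqrt{s^2+\frac{z^2}{1+b^2\mu^2}}\right),\qquad b=\ell\gamma V . \tag{17}
\end{equation}

(b) We now set
\begin{equation}
H=\sum_{a,c=0}^{2}Q_{ac}*L_1^aL_2^c\,T,\qquad
Q=\begin{pmatrix}1/r&-N_1&N_1\\ -N_1&2N_2&N_1-4N_2\\ N_1&N_1-4N_2&8N_2-2N_1\end{pmatrix}. \tag{18}
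\end{equation}
This tensor is symmetric because $Q$ is. It is also divergence free: the terms with $a\ge1$ by the first property of $L$, and those with $a=0$ by conservation of $T$.

Apply $1+D$ and reduce cubes with Eq.(5). The coefficient of $T$ is $1/r$. Up to the exchange of $L_1$ and $L_2$, the other coefficients are
\begin{align*}
L_1:&\quad Q_{10}+Q_{00}+\Lambda Q_{20}=r^{-1}-(1-\Lambda)N_1,\\
L_1^2:&\quad Q_{20}+Q_{10}=0,\\
L_1L_2:&\quad Q_{11}+2Q_{01}+2\Lambda Q_{12}=2(1-4\Lambda)N_2-2(1-\Lambda)N_1,\\
L_1^2L_2:&\quad Q_{21}+Q_{11}+Q_{20}+\Lambda Q_{22}=2(1-\Lambda)N_1-2(1-4\Lambda)N_2,\\
L_1^2L_2^2:&\quad Q_{22}+2Q_{12}=0.
\end{align*}
All of them vanish by Eq.(15). Hence
\begin{equation}
(1+D)H=H_{GR}. \tag{19}
\end{equation}
Taking the Laplacian gives Eq.(3). Thus (18) is a smooth solution for every $b^\mu$ and every source.

(c) Let $X$ be the difference of two solutions $\Theta$ of Eq.(3), so that $DX=-X$. By Eq.(5), the eigenvalues of $D$ lie among $0,\pm\sqrt\Lambda,\pm2\sqrt\Lambda$, and
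\[
D(D^2-\Lambda)(D^2-4\Lambda)=0 .
\]
This identity follows by diagonalization where the symbol of $\Lambda$ is nonzero, and by continuity elsewhere. Consequently
\begin{equation}
(1-\Lambda)(1-4\Lambda)X=0 . \tag{20}
\end{equation}

Suppose first that $b^0=0$. The symbol in (20) is $(1+b^2k_\perp^2)(1+4b^2k_\perp^2)\ge1$, so any tempered $X$ vanishes. Eq.(8) and Liouville's theorem then determine $U$ and $\vb B$ among fields that vanish at infinity. Our fields do vanish there, since their Fourier transforms are integrable. \textit{The phase shift is therefore unique.} In particular, the singular KMT terms are not produced by any smooth localized source in the linear theory.

Suppose next that $b^\mu$ is timelike. Free standing waves can now be added. For a source at rest this freedom was noticed in [8], where a choice was made on grounds of plausibility. It can be fixed by a minimum principle.

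Outside the source every solution obeys Eq.(20). It therefore splits into
\[
\Theta_1=-\tfrac13(1-4\Lambda)\Theta,\qquad \Theta_2=\tfrac43(1-\Lambda)\Theta,\qquad (1-n^2\Lambda)\Theta_n=0 .
\]
For the solution (18), $\Theta_n$ is there the convolution of $\cos(\xi/n)/\xi$ with a function of compact support. Outside a ball $\xi<\xi_0$, each Cartesian component of it has the form $\sum\alpha_{lm}\,y_l(\xi/n)Y_{lm}$. The corresponding part $X_n$ of $X$ is regular everywhere, so it has the form $\sum\beta_{lm}\,j_l(\xi/n)Y_{lm}$.

The spherical Bessel functions $j_l$ and $y_l$ are in quadrature at large argument. Applying Bessel's inequality on each sphere gives
\begin{equation}
\liminf_{\varrho\to\infty}\frac1\varrho\int_{\xi_0<\xi<\varrho}|\Theta_n+X_n|^2d^3\xi\;\ge\;\frac{n^2}{2}\sum_{l,m}\left(|\alpha_{lm}|^2+|\beta_{lm}|^2\right). \tag{21}
\end{equation}
Equality holds for $X_n=0$, by Parseval's identity and the uniform far field expansion of the convolution. \textit{Thus (18) gives the unique $\Theta$ whose oscillating tails have the least mean square amplitude.} No other boundary condition can remove these tails.

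In the remaining cases, with $b^0\ne0$ and $\sigma\le0$, we adopt the same prescription (14) and make no claim of uniqueness.

\begin{center}
\textbf{V. Phase shift in CS gravity}
\end{center}

(a) Since $L$ is antisymmetric, $DH$ is traceless. By Eq.(4), $(DH)^{00}=2\vb b\cdot\nabla\times\vb A=\vb b\cdot\vb B$. The trace and the $00$ component of Eq.(19) therefore give
\begin{equation}
U=U_{GR}-2\,\vb b\cdot\vb B . \tag{22}
\end{equation}
This holds at every point, inside and outside the source.

It does not depend on the prescription (14). For any solution, the trace and the $00$ component of Eq.(3), combined with Eq.(8), show that $U+2\vb b\cdot\vb B-U_{GR}$ is harmonic. It is thus zero whenever the fields vanish at infinity.

Inserting (18) and (22) in Eq.(11), we find the CS part of the phase shift:
\begin{equation}
\boxed{\begin{aligned}
\Delta\phi_{CS}&=-\frac{2E^2}{\hbar p}\left(\int_{\rm I}-\int_{\rm II}\right)\vb b\cdot\vb B\,dl-\frac{2E}{\hbar}\int(\vb B-\vb B_{GR})\cdot d\vb\Sigma,\\[2pt]
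B^i&=2\,\varepsilon_{ijk}\,\partial_j\sum_{a,c=0}^{2}Q_{ac}*\left(L_1^aL_2^c\,T\right)^{0k}.
\end{aligned}} \tag{23}
\end{equation}
Eq.(23) is our principal result. It involves no expansion in the coupling, in the velocity of the source or of the particle, or in the size of the loop. A single field $\vb B$ controls the corrections to both the COW and the WSC phases.

(b) For a static mass distribution, $T=\rho\,e\otimes e$ with $e=(1,\vb 0)$. Define
\[
\vb Y=\vb b\times\nabla,\qquad \vb W=\vb b\,\nabla^2-\nabla(\vb b\cdot\nabla),\qquad P=(\vb b\times\nabla)^2,\qquad u_n=N_n*\rho .
\]
Eq.(4) gives $Le=(0,\vb Y)$ and $L^2e=(P,b^0\vb W)$, as operators acting on a scalar. Then Eq.(18) gives
\begin{align}
U&=U_{GR}+4Pu_1+4P^2(4u_2-u_1), \tag{24}\\
\vb A&=(b^0\vb W-\vb Y)u_1+(2b^0\vb W-\vb Y)P(4u_2-u_1). \tag{25}
\end{align}
These satisfy Eq.(22), because $\vb b\cdot\nabla\times\vb Y=P$ and $\vb b\cdot\nabla\times\vb W=0$.

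(c) We next find the expansion in the coupling, for a general smooth source. Scale $b^\mu\to\epsilon b^\mu$. Iterating Eq.(19) gives
\[
H-\sum_{j<N}(-D)^jH_{GR}=(-D)^NH .
\]
The right side is the solution (18) for the source $(-D)^NT$, which is $O(\epsilon^N)$ together with all its derivatives.

The kernels scale as $\epsilon^{-1}N_n(\vb x/\epsilon)$, with fixed tempered distributions $N_n$. On a bounded set, convolution with them loses at most a fixed power of $\epsilon$, independent of $N$. Since $N$ is arbitrary, the series $\sum(-D)^jH_{GR}$ is asymptotic to $H$, and may be differentiated term by term. It follows that $\Theta\sim\sum(-D)^jT$. Outside the source, $\Theta$ is therefore smaller than every power of $\epsilon$.

Now consider the $0i$ component of Eq.(19), in which
\[
(DH)^{0i}=b^0(\nabla\times\vb A)^i+(\vb b\times\nabla H^{00})^i+b_j\varepsilon_{jkl}\partial_kH^{li}.
\]
Because $\partial_lH^{li}=0$, the curl of the last term has the components
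\[
b_i\nabla^2H^{kk}-\partial_i(\vb b\cdot\nabla)H^{kk}-b_j\nabla^2H^{ij}.
\]
Every Laplacian of $H$ is proportional to $\Theta$. Up to terms linear in $\Theta$, the curl of this component thus reads $\vb B-2\nabla(\vb b\cdot\nabla)U=\vb B_{GR}$. Combine this with the gradient of Eq.(22), and put $\vb F=-\nabla U+i\vb B$. The result is
\begin{equation}
(1+2i\,\vb b\cdot\nabla)\vb F=\vb F_{GR}+(\text{terms linear in }\Theta). \tag{26}
\end{equation}
Hence, outside the source and to all orders,
\begin{equation}
\vb F\sim\sum_{j\ge0}(-2i\,\vb b\cdot\nabla)^j\,\vb F_{GR}. \tag{27}
\end{equation}
This is the static counterpart of the helicity factors found at the massless pole in [15].

The component $b^0$ does not occur in (27). A smooth source at rest in the preferred frame therefore produces no exterior CS phase at any order in the coupling, whatever its shape or internal motion.

For a spherical mass $M$, we have $\vb F_{GR}=-\nabla(M/r)$ and $\partial_z^l\,r^{-1}=(-1)^l\,l!\,P_l(\cos\theta)/r^{l+1}$. The mass and current multipoles in (27) are then
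\begin{equation}
M_l+iJ_l=l!\,M\,(2ib)^l . \tag{28}
\end{equation}
These are $l!$ times the Kerr multipoles [20] with spin parameter $2b$. The term $l=1$ is the induced spin of [7]. The factorials show that the series diverges, so the exact kernels are indispensable.

(d) For a purely spatial vector, $b^0=0$, we have $\Lambda=P$. Eq.(15) then gives $u_1+P(4u_2-u_1)=u_2$, and Eqs.(24) and (25) reduce to
\begin{equation}
U=N_2*\rho,\qquad \vb A=-\vb b\times\nabla U,\qquad \widehat N_2=\frac{4\pi}{k^2(1+4b^2k_\perp^2)}. \tag{29}
\end{equation}
Each mass element $dM$ acts as a thin disc normal to $\vb b$, with surface density $dM\,K_0(s/2b)/8\pi b^2$.

On the axis of a point mass, the acceleration is
\[
M\int_0^\infty\frac{q\,e^{-qz}\,dq}{1+4b^2q^2}\simeq\frac{M}{4b^2}\ln\frac{2b}{z},\qquad 0<z\ll b,
\]
in place of $M/z^2$. In the theory considered in [11], the COW phase itself thus disappears at strong coupling.

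This does not contradict the fact that the Schwarzschild metric is a solution for this $\vartheta$ [10]. In the linear theory that metric belongs to the source $(1+D)(\rho\,e\otimes e)$, which carries the spin $-2M\vb b$.

\begin{center}
\textbf{VI. Lowest order terms in the velocity}
\end{center}

(a) Consider the timelike vector (6) and a spherical body of radius $R$, density $\rho(r)\ge0$ and moment of inertia $\mathcal I$, rotating rigidly with angular velocity $\vb\Omega$. We keep the terms of first order in $V$ and in $\Omega$, and all orders in $\ell$.

By Eq.(17), $N_1$ is smooth in $V^2$ and equals $[1-\cos(r/\ell)]/r$ at $V=0$. The argument of the sine changes by at most $\gamma^2V^2r/2\ell$, so this order is adequate for $\ell\gg V^2r$. There is no term of order $V\Omega$ in $\vb A$. Indeed, reversing $\vb b$ conjugates $L$ by time reflection, so the part of $\vb A$ generated by $T^{0i}$ is even in $\vb V$.

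Since $P=O(V^2)$, Eqs.(18) and (25) give
\begin{equation}
\vb A=(1-\ell\,\nabla\times)\,N_1*\left(\rho\,\vb\Omega\times\vb x+\ell\,\vb V\times\nabla\rho\right). \tag{30}
\end{equation}
Both currents have the form $-\frac12\vb J\times\nabla\tau$, with $\int\tau\,d^3x=1$:
\begin{equation}
\vb J_\Omega=\mathcal I\vb\Omega,\quad \tau_\Omega=\frac{2}{\mathcal I}\int_r^R\rho\,r'dr';\qquad\quad \vb J_V=-2\ell M\vb V,\quad \tau_V=\frac\rho M . \tag{31}
\end{equation}

For $r\ge R$, the mean value properties of the Laplace and Helmholtz equations give
\[
u\equiv N_1*\tau=\frac{1-\mathcal F\cos x}{r},\qquad x=\frac r\ell,\qquad \mathcal F=\int\tau(r')\,j_0(r'/\ell)\,d^3x' .
\]
Each current contributes
\[
\vb B=-(\vb J\nabla^2-\nabla\,\vb J\cdot\nabla)u-\ell\,\vb J\times\nabla\nabla^2u .
\]
Put $\chi=\cos x+x\sin x$, so that $u'=-(1-\mathcal F\chi)/r^2$ and $\nabla^2u=\mathcal Fx^2\cos x/r^3$. Let $\vb n=\vb x/r$, and let $\vb J_t$ be the part of $\vb J$ orthogonal to $\vb n$. Then
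\begin{equation}
\vb B=\frac1{r^3}\Big\{2(1-\mathcal F\chi)(\vb J\cdot\vb n)\vb n-(1-\mathcal F\chi+\mathcal Fx^2\cos x)\vb J_t+\mathcal Fx\chi\,\vb J\times\vb n\Big\}. \tag{32}
\end{equation}
The total field is the sum $\vb B_\Omega+\vb B_V$ of (32) over the two entries of (31). The rotational CS phase of a small loop is
\begin{equation}
\Delta\phi_{CS}^{\rm rot}=-\frac{2E}{\hbar}\,(\vb B_\Omega-\vb B_{GR}+\vb B_V)\cdot\vb\Sigma . \tag{33}
\end{equation}

(b) The earlier results are limits of this expression. For a homogeneous sphere, with $\zeta=R/\ell$,
\[
\mathcal F_\Omega=15j_2(\zeta)/\zeta^2,\qquad \mathcal F_V=3j_1(\zeta)/\zeta .
\]
Setting $V=0$ reproduces the field of [8], and hence the phase of [13]. Dropping $\mathcal F_V$ from $\vb B_V$ gives
\[
\frac{4\ell EM}{\hbar r^3}\left[3(\vb V\cdot\vb n)\vb n-\vb V\right]\cdot\vb\Sigma,
\]
which is the OYA phase [12].

For a body with a sharp surface, neither limit is a good approximation, even when $\ell\ll R$. In that regime $\mathcal F_Vx^2\simeq-3(r/R)^2\cos\zeta$. The oscillating horizontal field at the surface then has up to three times the amplitude of the OYA field, however small $\ell/R$ may be within the range $\ell\gg V^2R$.

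The envelope of this oscillation also exceeds that of the term kept in [13], by the factor $V/\Omega R$. If the preferred frame is that of the microwave background, then $V\simeq370$ km/s and the factor is about 800. At the pulsar limit $\ell=0.4$ km, the Earth has $|\vb J_V|\simeq0.3\,|\vb J_\Omega|$. The velocity dependent phase is then comparable to the Lense-Thirring phase, while the term of [13] is about $10^{-3}$ of it.

(c) The OYA phase grows without limit with $\ell$. We now show that the full phase does not. Let $U_c=\int\rho\,d^3x'/r'$ be the central Newtonian potential, and put $\eta=rU_c/M\ge1$.

The inequalities $|j_0(t)|\le\min(1,1/t)$ and $0\le1-j_0(t)\le t/2$ give
\[
|\mathcal F_V|\le1,\qquad |\mathcal F_V|\,x\le\eta,\qquad |1-\mathcal F_V|\le x/2 .
\]
Also $|\chi|\le\sqrt{1+x^2}$, and $|\chi-1|\le x^2/2$ because $\chi'=x\cos x$. Therefore
\[
|1-\mathcal F_V\chi|\le\tfrac12x(1+\eta)\le\eta x,\qquad |\mathcal F_Vx^2\cos x|\le\eta x,\qquad |\mathcal F_Vx\chi|\le\sqrt2\,\eta x .
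\]
The three vectors in Eq.(32) are mutually orthogonal, so $|\vb B_V|\le\sqrt6\,\eta x|\vb J_V|/r^3$. For the corresponding phase this means
\begin{equation}
|\Delta\phi_V|\le4\sqrt6\;\frac{E\,\Sigma}{\hbar}\,\frac{U_cV}{r}. \tag{34}
\end{equation}
At first order in $V$, this bound holds \textit{for every $\ell$ and every nonnegative spherical density}. Its order of magnitude is attained for the Earth, since Eq.(32) gives $\vb B_V\to2M\,\vb n\times\vb V/r^2$ as $\ell\to\infty$.

The Earth's density does not exceed about $13$ g/cm$^3$. At fixed mass, $U_c$ is largest when the mass is packed into a ball of that density, which gives $U_c\lesssim2M/R$. With the values used by OYA (neutrons, $\Sigma=0.4$ m$^2$, $V=30$ km/s), Eq.(34) yields
\[
|\Delta\phi_V|\lesssim4\times10^{-4}\ \text{rad}.
\]
This lies below the accuracy of $10^{-3}$ rad that they assumed. Their limit $\dot f<10^5$ km therefore does not follow. It comes from extending the first order formula to lengths $\ell$ of several Earth radii, where the phase has already saturated.

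\begin{center}
\textbf{VII. Summary}
\end{center}

Our purpose was to replace the separate approximations to the quantum phase shift in CS gravity by one formula. We reduced the linear field equation to an algebraic problem for the operator $L$, and solved it with a single scalar kernel taken at two scales. The solution is unique for a purely spatial embedding vector, and has the smallest possible tail for a timelike one. Eq.(23) then gives the phase for any stationary source, to all orders in the coupling and the velocity.

Several conclusions follow. The CS corrections to the gravitational and rotational phases are related exactly by Eq.(22). The perturbative exterior field depends only on the spatial part of the embedding vector, and a spherical mass acquires the multipoles (28). For the moving Earth, an oscillating term competes with the known first order phase, and their sum obeys the bound (34). For a purely spatial vector, Newton's law fails at distances below the CS length. Finally, the KMT constant $C_2$ enters the phase at first order, and its galactic value cannot apply to the Earth.

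The treatment has three limitations. First, apart from Sec.III(b), it is linear in the gravitational field. At second order the non-dynamical theory imposes the Pontryagin constraint [21], which these fields, like those of [7-9], generally violate. They should be read as in [8,9], as the leading fields of a theory whose scalar has a nearly constant gradient and negligible stress. We claim no solution of the nonlinear equations.

Second, the theory has ghosts at wavelengths of order $\ell$ [15,22]. If it is regarded as an effective theory with a cutoff below $1/\ell$, the series (27) remains meaningful, but the oscillating tails and the strong coupling limits do not.

Third, the numbers in Sec.VI refer to a spherical Earth. For $\ell$ of a kilometre or less, the tail depends on the local topography, which would have to be inserted in Eq.(23). We have not analysed any experimental data.

\bigskip
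\textbf{References}

[1] R. Colella, A.W. Overhauser, and S.A. Werner, Phys. Rev. Lett. \textbf{34}, 1472 (1975).

[2] S.A. Werner, J.-L. Staudenmann, and R. Colella, Phys. Rev. Lett. \textbf{42}, 1103 (1979).

[3] L.A. Page, Phys. Rev. Lett. \textbf{35}, 543 (1975).

[4] J. Anandan, Phys. Rev. D \textbf{15}, 1448 (1977).

[5] R. Jackiw and S.-Y. Pi, Phys. Rev. D \textbf{68}, 104012 (2003).

[6] S. Alexander and N. Yunes, Phys. Rep. \textbf{480}, 1 (2009).

[7] S. Alexander and N. Yunes, Phys. Rev. Lett. \textbf{99}, 241101 (2007); Phys. Rev. D \textbf{75}, 124022 (2007).

[8] T.L. Smith, A.L. Erickcek, R.R. Caldwell, and M. Kamionkowski, Phys. Rev. D \textbf{77}, 024015 (2008).

[9] Y. Ali-Ha\"{\i}moud, Phys. Rev. D \textbf{83}, 124050 (2011).

[10] K. Konno, T. Matsuyama, and S. Tanda, Phys. Rev. D \textbf{76}, 024009 (2007); K. Konno, T. Matsuyama, Y. Asano, and S. Tanda, Phys. Rev. D \textbf{78}, 024037 (2008).

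[11] K.K. Nandi, I.R. Kizirgulov, O.V. Mikolaychuk, N.P. Mikolaychuk, and A.A. Potapov, Phys. Rev. D \textbf{79}, 083006 (2009), arXiv:0812.4342.

[12] H. Okawara, K. Yamada, and H. Asada, Phys. Rev. Lett. \textbf{109}, 231101 (2012); Phys. Rev. D \textbf{87}, 084038 (2013).

[13] D. Kikuchi, N. Omoto, K. Yamada, and H. Asada, arXiv:1405.7472.

[14] J.L. Boldo \textit{et al.}, arXiv:0903.5207.

[15] B. Pereira-Dias, C.A. Hernaski, and J.A. Helay\"el-Neto, arXiv:1009.5132.

[16] Q.G. Bailey and D. Havert, arXiv:1706.10157.

[17] Q.G. Bailey, J.L. James, J.R. Slone, and K. O'Neal-Ault, arXiv:2210.00605.

[18] R. Lehnert and R. Potting, arXiv:hep-ph/0408285.

[19] L.D. Landau and E.M. Lifshitz, \textit{The Classical Theory of Fields}, 4th ed., Pergamon, Oxford (1975).

[20] R.O. Hansen, J. Math. Phys. \textbf{15}, 46 (1974).

[21] D. Grumiller and N. Yunes, Phys. Rev. D \textbf{77}, 044015 (2008); N. Yunes and C.F. Sopuerta, Phys. Rev. D \textbf{77}, 064007 (2008).

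[22] S. Dyda, \'E.\'E. Flanagan, and M. Kamionkowski, Phys. Rev. D \textbf{86}, 124031 (2012).

\end{document}
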